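\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}

\begin{document}
\title{Invariance of $L^2$ plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^2$ plurigenera of an arbitrary Galois covering are shown to be constant in smooth
K\"ahler families and in projective families with canonical singularities. We also show
that they are the limits of the normalised plurigenera in any tower of finite coverings
converging to the given one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tilde X\to X$ be a Galois covering of a compact complex manifold, with group
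$\Gamma$. The square integrable holomorphic $m$-canonical forms on $\tilde X$ form a
unitary representation $H^{(2)}_m(\tilde X)$ of $\Gamma$. Its von Neumann dimension
$P^{(2)}_m(\tilde X)$ is the $m$th \emph{$L^2$ plurigenus}. If $X$ is singular, one first
pulls the covering back to a resolution. Our main result is:

\begin{theorem}\label{t_main}
Let $\pi\colon X\to\Delta$ be either
\begin{enumerate}
\item a flat projective family of varieties with canonical singularities, or
\item a proper submersion with connected fibres from a K\"ahler manifold.
\end{enumerate}
Let $\tilde X\to X$ be a Galois covering with group $\Gamma$ and let $m\geq1$.

Then the unitary representations $H^{(2)}_m(\tilde X_t)$, $t\in\Delta$, are all
isomorphic. In particular $P^{(2)}_m(\tilde X_t)$ does not depend on $t$.
\end{theorem}

Nothing is assumed about $\Gamma$ or about the Kodaira dimension. We also prove the
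analogue for plurigenera of L\"uck's approximation theorem:

\begin{theorem}\label{t_approx}
Let $X$ be a compact K\"ahler manifold and let $\tilde X\to X$ be a Galois covering with
group $\Gamma$. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite
index with trivial intersection. Then for every $m\geq1$,
$$
\lim_{i\to\infty}\frac{P_m(\tilde X/\Gamma_i)}{[\Gamma:\Gamma_i]}=P^{(2)}_m(\tilde X).
$$
\end{theorem}

When $\Gamma$ is trivial, \eqref{t_main} is the invariance of plurigenera. This is due to
Siu \cite{Siu98,Siu02} for smooth projective families, to Takayama \cite{Takayama07} for
fibres with canonical singularities, and to Li, P\u aun, Wang and Zhou \cite{LPWZ} for
K\"ahler families. Hu and Liu have since treated families with K\"ahler fibres \cite{HL1}
and pluricanonical jump loci \cite{HL2}.

For infinite $\Gamma$, the definition goes back to Atiyah \cite{Atiyah76}. If $X$ is of
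general type and $m\geq2$, then his index theorem and vanishing give
$P_m^{(2)}(\tilde X)=P_m(X)$, cf.\ \cite[Chapter 15]{Kollar95}. If $m=1$ one is dealing
with an $L^2$ Hodge number, and \eqref{t_approx} follows from \cite{Luck94}. The closest
earlier work on \eqref{t_main} known to us is Claudon's thesis \cite{Claudon07}, where the
method of Siu and P\u aun \cite{Paun07} is used to extend pluricanonical forms in
projective families of infinite coverings. Our lifting theorem \eqref{t_lift} follows the
same method, and we claim no novelty for it in the case of coverings of smooth projective
families. We know of no earlier proof that the von Neumann dimension is constant, even in
that case. Limits of normalised plurigenera along abelian coverings were studied by
Di Cerbo and Lombardi \cite{DL24}.

A simple example shows what has to be overcome. Let $X=C\times E$, where $C$ is a curve of
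genus $g\geq2$ and $E$ is an elliptic curve, and let $m\geq2$. Then
$P_m(X)=(2m-1)(g-1)$ and $\chi(X,mK_X)=0$. The $L^2$ plurigenus equals the first number
if we unwrap $C$, and the second if we unwrap $E$. So it is neither an ordinary plurigenus
nor an index. Moreover, on $C\times\mathbb C$ the operator $\db$ does not have closed
range, so the usual perturbation argument for its kernel is not available. Finally, as von
Neumann dimensions are real numbers, upper and lower semicontinuity together would only
give continuity.

We deal with the last two points by working with a Hilbert space $\Ss$ of forms on the
total space. Multiplication by $\pi-t$ on $\Ss$ always has closed range, whatever $\db$
does, and so the quotients $\Ss/(\pi-t)\Ss$ are all isomorphic. It remains to identify
these quotients with the spaces of forms on the fibres, which is a lifting problem.

It is convenient to regard a form on $\tilde X$ as a form on $X$ with values in a flat
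bundle of Hilbert spaces. In the projective case any such bundle $V$ will do, and the
family may degenerate. With the notation of \S\ref{s_notation}, we prove:

\begin{theorem}\label{t_projective}
Let $\pi\colon X\to\Delta$ be a surjective projective morphism with connected fibres from
a normal variety, let $V$ be a flat Hilbert bundle on $X$ and let $m\geq1$. Let
$D_1,\dots,D_r$ be the irreducible components of $X_0$. Then for all small $t\neq0$:
\begin{enumerate}
\item $\bigoplus_iH_m(D_i,V)\preceq H_m(X_t,V)$.
\item If $X_0$ is a variety with canonical singularities, then
$H_m(X_0,V)\simeq H_m(X_t,V)$.
\end{enumerate}
\end{theorem}

In particular $\sum_iP^{(2)}_m(\tilde D_i)\leq P^{(2)}_m(\tilde X_t)$ for every Galois
covering of $X$. This is the $L^2$ version of the lower semicontinuity proved in
\cite{Takayama07}.

For K\"ahler families, and for \eqref{t_approx}, we need to know where a square integrable
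form on $\tilde X$ must vanish. We combine Poincar\'e series, as used in
\cite{Gromov91,Kollar95}, with the finite generation of the canonical ring
\cite{BCHM10,HM10,Fujino15}. The outcome, \eqref{l_poincare}, is that such a form vanishes
at least as much as the pluricanonical forms on $X$ do asymptotically. It follows that the
$m$th $L^2$ plurigenera of all Galois coverings of $X$ are equivariant $L^2$ Hodge numbers
of a single cyclic cover, see \eqref{t_hodge}. Abundance is not used anywhere.

\section{Notation and conventions}\label{s_notation}

A \emph{variety} is a reduced and irreducible complex space. We write $\Delta_r$ for the
disc of radius $r$ in $\mathbb C$, and $\Delta=\Delta_1$. Line bundles are written
additively. A \emph{Galois covering} is a principal bundle under a countable discrete
group; it need not be connected.

A \emph{flat Hilbert bundle} $V$ on a variety is the bundle defined by a unitary
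representation of the fundamental group on a separable Hilbert space. We denote by $\A$
the algebra of bounded flat endomorphisms of $V$. We keep the letters $V$ and $\A$ after
pulling back. If $L$ is a line bundle on a manifold, then a holomorphic section $u$ of
$L\otimes V$ is given locally, in a flat orthonormal frame, by a sequence of holomorphic
functions $u_i$, its \emph{components}, such that $|u|^2=\sum|u_i|^2$ is locally bounded.

A \emph{psh weight} $\varphi$ on $L$ is the collection of local potentials of a singular
metric $e^{-\varphi}$ with semipositive curvature. For example, if $u\neq0$ is a section of
$L\otimes V$ on a connected manifold, then $\log|u|^2$ is a psh weight on $L$. If $U$ is a
section of $(K_Y+L)\otimes V$, then $|U|^2e^{-\varphi}$ is a measure on $Y$; we take its
density to be zero wherever $U=0$. If $g$ is a form of type $(\dim Y,1)$ and $\omega$ is a
positive $(1,1)$-form, then in $|g|^2_\omega e^{-\varphi}$ we use $\omega$ only to measure
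the factor of type $(0,1)$.

An \emph{$\A$-module} is a Hilbert space with a $*$-representation of $\A$. We write
$H\simeq H'$ if there is an $\A$-linear unitary isomorphism, and $H\preceq H'$ if there is
an $\A$-linear isometric embedding. By polar decomposition, a bounded $\A$-linear injection
$H\to H'$ gives $H\preceq H'$, and a bounded $\A$-linear bijection gives $H\simeq H'$.

If $X$ is a compact manifold, possibly disconnected, we put
$$
H_m(X,V)=H^0(X,mK_X\otimes V),
$$
with the $L^2$ norm defined by any hermitian metric on $X$. If $X$ is a compact variety, we
use a resolution; by \eqref{l_hartogs} the choice does not matter.

If $\tilde X\to X$ is a Galois covering, then $V=\tilde X\times_\Gamma\ell^2(\Gamma)$ is a
flat Hilbert bundle, $\Gamma$ acts through $\A$, and $H_m(X,V)=H^{(2)}_m(\tilde X)$. Let
$H$ be a closed $\Gamma$-invariant space of square integrable sections of a bundle pulled
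back from $X$, and let $e_j$ be an orthonormal basis. Then $\dim_\Gamma H$ is the integral
of $\sum|e_j|^2$ over a fundamental domain. It is additive and depends only on the unitary
representation $H$, see \cite{Atiyah76}.

\section{Preliminary results}

We collect here three elementary facts about forms with values in a Hilbert space.

\begin{lemma}\label{l_max}
Let $M$ be a complex manifold, $Z\subset M$ a nowhere dense analytic subset and
$K\subset M$ a compact set. Fix a volume form on $M$. Then there are a compact set
$K'\subset M\setminus Z$ and a constant $C$ such that
$$
\sup_K|g|^2\leq C\int_{K'}|g|^2
$$
for every holomorphic function $g$ on $M$. In particular, a Hilbert space valued
holomorphic function on $M\setminus Z$ extends to $M$ as soon as each of its components
does, and it then satisfies the same inequality.
\end{lemma}
\begin{proof}
Around any point there are coordinates $(z_1,z')$ such that $Z$ is disjoint from a set
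$\{|z_1|=r,\ |z'|\leq r'\}$. Apply the maximum principle in $z_1$, and then the mean value
inequality near this set. For the last statement, sum over the components.
\end{proof}

\begin{lemma}\label{l_hartogs}
Let $X$ be a variety with canonical singularities, $V$ a flat Hilbert bundle on $X$ and
$Y\to X$ a resolution. Then
$$
H^0(Y,mK_Y\otimes V)=H^0(X_{\rm reg},mK_X\otimes V).
$$
\end{lemma}
\begin{proof}
The question is local on $X$, so we may assume that $V$ is trivial. The result is standard
for each component, and we apply \eqref{l_max}.
\end{proof}

The next argument is familiar from operator theory, cf.\ \cite{CD78}.

\begin{lemma}\label{l_quotient}
Let $f\colon Y\to\Delta$ be a proper surjective holomorphic map from a connected manifold,
let $V$ be a flat Hilbert bundle on $Y$ and let $0<r<1$. Fix a hermitian metric on $Y$ and
let $\Ss$ be the $\A$-module of square integrable holomorphic sections of $mK_Y\otimes V$
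on $f^{-1}(\Delta_r)$. Let $a\in\Delta_r$.
\begin{enumerate}
\item The subspace $(f-a)\Ss$ is closed. It consists of those $U\in\Ss$ for which $U/(f-a)$
is holomorphic.
\item Up to $\simeq$, the module $Q_a=\Ss/(f-a)\Ss$ does not depend on $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a compact neighbourhood of $Y_a$ in $f^{-1}(\Delta_r)$. Outside $K$ the function
$|f-a|$ is bounded below. On $K$ we apply \eqref{l_max}, with $Z=Y_a$, in finitely many
charts. This gives $\|U\|\leq C\|(f-a)U\|$ for every holomorphic section $U$ on
$f^{-1}(\Delta_r)$, and (1) follows.

Let $M_a$ be multiplication by $f-a$. We have just seen that $M_a^*M_a$ is invertible. So
the orthogonal projection onto $(M_a\Ss)^\perp\simeq Q_a$ is
$$
\Pi_a=1-M_a(M_a^*M_a)^{-1}M_a^* .
$$
It commutes with $\A$, and it is continuous in $a$ for the operator norm. If
$\|\Pi_a-\Pi_b\|<1$, then $\Pi_b$ maps the image of $\Pi_a$ bijectively onto the image of
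$\Pi_b$. Hence the class of $Q_a$ is locally constant, and this is (2).
\end{proof}

\section{Extension of adjoint forms}\label{s_adjoint}

In this section and the next, $f\colon Y\to\Delta$ is a proper surjective holomorphic map
from a connected K\"ahler manifold $(Y,\omega)$, and $a\in\Delta$ is a point such that the
fibre $Y_a$ is a reduced divisor with simple normal crossings. Let $T$ be the disjoint
union of the components of $Y_a$ and let $S\subset T$ be the smooth locus of $Y_a$. Wedge
product with $df$ defines an inclusion $K_T\to K_Y|_T$, which is an isomorphism on $S$. We
use it without further comment.

We need the following form of the Ohsawa--Takegoshi theorem \cite{OT87}.

\begin{theorem}\label{t_adjoint}
There is a constant $C$, depending only on $f$ and $a$, with the following property. Let
$L$ be a line bundle on $Y$ with a psh weight $\varphi$, let $V$ be a flat Hilbert bundle
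on $Y$ and let $u\in H^0(T,(K_T+L)\otimes V)$. Suppose that $|u|^2\leq e^{\varphi}\Omega$
on $S$, for some smooth volume form $\Omega$ on $T$.

Then there is a section $U\in H^0(Y,(K_Y+L)\otimes V)$ such that $U|_S=u$ and
$$
\int_Y|U|^2e^{-\varphi}\leq C\int_T|u|^2e^{-\varphi}.
$$
\end{theorem}

Sharper results are known for line bundles, see \cite{Cao17,ZZ18}. Since $V$ has infinite
rank we give a proof, using the method of \cite{Demailly00} and of these papers. We quote
the local statement, see \cite{Berndtsson96,GZ15}:

\begin{theorem}\label{t_local}
Let $B\subset\mathbb C^N$ be a ball, let $t$ be a holomorphic function on $B$ with $|t|<1$
and reduced divisor, and let $\psi$ be a psh function on $B$. Let $u$ be a holomorphic form
of top degree on $\Sigma=\{t=0,\ dt\neq0\}$ with $\int_\Sigma|u|^2e^{-\psi}<\infty$. Then
for every $0<\delta\leq1$ there is a holomorphic $N$-form $U$ on $B$, equal to $u\wedge dt$
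along $\Sigma$, such that
$$
\int_B|U|^2e^{-\psi}|t|^{2\delta-2}\leq\frac{C_0}{\delta}\int_\Sigma|u|^2e^{-\psi},
$$
where $C_0$ is a universal constant.
\end{theorem}

Here $\psi$ may be identically $-\infty$ on components of $\Sigma$ where $u=0$, as one sees
by using $\max(\psi,-j)$ and letting $j\to\infty$. The same statement holds for forms with
values in a Hilbert space, since we may extend each component separately.

\begin{lemma}\label{l_twisted}
Let $M$ be a manifold of dimension $N$ which admits a complete K\"ahler metric, and let
$\omega$ be any K\"ahler form on $M$. Let $e^{-\psi}$ be a smooth metric on a line bundle
$L$ and let $V$ be a flat Hilbert bundle. Let $\eta,\lambda>0$ be bounded smooth functions,
$\theta\geq0$ a smooth $(1,1)$-form and $\epsilon>0$ a constant such that
$$
\eta\, i\partial\db\psi-i\partial\db\eta-\lambda^{-1}i\partial\eta\wedge\db\eta
\geq\theta-\epsilon\omega .
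$$
Then every square integrable $\db$-closed $(N,1)$-form $g$ with values in $L\otimes V$ can
be written as $g=\db v+h$, where
$$
\int_M\frac{|v|^2e^{-\psi}}{2(\eta+\lambda)}
+\frac1{2\epsilon}\int_M|h|^2_\omega e^{-\psi}
\leq J:=\int_M|g|^2_{\theta+\epsilon\omega}e^{-\psi}.
$$
\end{lemma}
\begin{proof}
Suppose first that $\omega$ is complete. If $w$ is a smooth $(N,1)$-form with compact
support, the twisted Bochner--Kodaira inequality \cite[\S2]{Demailly00} gives
$$
2\|(\eta+\lambda)^{1/2}\db^*w\|^2+\|\eta^{1/2}\db w\|^2+2\epsilon\|w\|^2
\geq\langle[\theta+\epsilon\omega,\Lambda]w,w\rangle .
$$
The rank of $V$ plays no role here. The inequality is obtained from the K\"ahler
identities, which hold component by component in a flat orthonormal frame, by integration
by parts and the Cauchy--Schwarz inequality. Cutting off, and convolving in flat frames,
extends it to all $w$ in the domains of both $\db$ and $\db^*$.

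Now let $w$ be in the domain of $\db^*$ and apply the inequality to the projection of $w$
onto $\ker\db$. Projecting changes neither $\db^*w$ nor $\langle g,w\rangle$, and so
$$
|\langle g,w\rangle|^2\leq
J\left(2\|(\eta+\lambda)^{1/2}\db^*w\|^2+2\epsilon\|w\|^2\right).
$$
The Hahn--Banach theorem gives $v$ and $h$.

In general, replace $\omega$ by $\omega+s\omega'$, where $\omega'$ is complete and $s>0$.
The hypotheses still hold and $J$ does not increase. Take weak limits as $s\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{t_adjoint}]
We may assume that $I=\int_T|u|^2e^{-\varphi}>0$. Put
$$
t=(f-a)/4\qquad\text{and}\qquad\rho=-\log|t|^2>1 .
$$
We construct an approximate extension for each large integer $k$. Constants called $C$
depend only on $f$ and $a$. Constants called $C'$ may depend on all the data, but not on
$k$.

Cover $Y_a$ by finitely many coordinate balls $B_\alpha$, each relatively compact in a
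larger one. Pick smooth functions $\zeta_\alpha\geq0$ with compact support in $B_\alpha$,
whose sum is $1$ near $Y_a$. We only consider $k$ so large that the sum is $1$ on
$\{\rho\geq k-1\}$. Trivialise $L$ and $V$ on the larger balls, in such a way that the
local potential $\varphi_\alpha$ of $\varphi$ is negative on $B_\alpha$.

The weight $\varphi$ is not identically $-\infty$ on any component of $T$ where $u\neq0$.
By Skoda's theorem \cite{Skoda72}, $e^{-\beta\varphi_\alpha}$ is integrable on the part of
such a component lying in $B_\alpha$, if $\beta>0$ is small. As
$|u|^2e^{-\varphi}\leq\Omega$, dominated convergence allows us to fix $\beta>0$ with
$$
\int_{S\cap B_\alpha}|u|^2e^{-(1+\beta)\varphi_\alpha}\leq2I
\qquad\text{for all }\alpha .
$$
By \eqref{t_local}, with $\delta=1/k$, there are holomorphic extensions $U_\alpha$ of $u$
to $B_\alpha$ such that
\begin{equation}\label{e_local}
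\int_{B_\alpha}|U_\alpha|^2e^{-(1+\beta)\varphi_\alpha}|t|^{2/k-2}\leq CkI. \tag{$*$}
\end{equation}
Let $\hat U=\sum\zeta_\alpha U_\alpha$. As $\varphi_\alpha<0$, the integral of
$|\hat U|^2e^{-\varphi}|t|^{-2}e^{-\rho/k}$ over $\{\rho\geq k\}$ is at most $CkI$. Hence
there is an integer $k\leq j<2k$ for which
\begin{equation}\label{e_shell}
\int_{\{j\leq\rho\leq j+1\}}\frac{|\hat U|^2e^{-\varphi}}{|t|^2}\leq CI,
\qquad\text{and also}\qquad
\int_{\{\rho\geq k\}}|\hat U|^2e^{-\varphi}\leq CI. \tag{$**$}
\end{equation}
For the second bound we used that $|t|^2\leq e^{1-k}e^{-\rho/k}$ when $\rho\geq k$.

\begin{claim}\label{c_error}
The numbers $e_k=\int_{\{\rho\geq k\}}|\db\hat U|^2_\omega e^{-\varphi}|t|^{-2}$ tend to
zero.
\end{claim}
\begin{proof}[Proof of \eqref{c_error}]
As $Y_a$ is reduced, $c_{\alpha\alpha'}=(U_\alpha-U_{\alpha'})/t$ is holomorphic. On
$\{\rho\geq k\}$ we have
$$
\db\hat U=t\sum_{\alpha,\alpha'}\zeta_{\alpha'}\,\db\zeta_\alpha\wedge c_{\alpha\alpha'} .
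$$
Fix $c=c_{\alpha\alpha'}$ and a compact set $K\subset B_\alpha\cap B_{\alpha'}$. By
\eqref{e_local} and \eqref{l_max},
$$
\int_K|c|^2e^{-(1+\beta)\varphi_\alpha}|t|^{2/k}\leq C'k
\qquad\text{and}\qquad\sup_K|c|^2\leq C'k .
$$
H\"older's inequality therefore gives
$$
\int_{K\cap\{\rho\geq k\}}|c|^2e^{-\varphi_\alpha}\leq
C'k\left(\int_{K\cap\{\rho\geq k\}}|t|^{-2/(k\beta)}\right)^{\beta/(1+\beta)} .
$$
If $k\beta\geq4$, the last integrand is at most $e^{-k/4}|t|^{-1}$. The function $|t|^{-1}$
is locally integrable, because $Y_a$ is reduced with normal crossings. So the right hand
side tends to zero.
\end{proof}

Fix $|a|<r<1$ and put $Y'=f^{-1}(\Delta_r)$. We use Demailly's regularisation
\cite{Demailly92,DPS01}, which applies on any relatively compact open set. On a
neighbourhood of the closure of $Y'$ it gives weights $\varphi_\nu$ decreasing to
$\varphi$, smooth outside proper analytic subsets $Z_\nu$, with
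$i\partial\db\varphi_\nu\geq-\omega/\nu$. The manifold
$M_\nu=Y'\setminus(Z_\nu\cup Y_a)$ has a complete K\"ahler metric, by
\cite[Th\'eor\`eme 1.5]{Demailly82}.

Let $b$ be a smooth concave function on $\mathbb R$ such that $b(x)=x$ for $x\leq j-1$, $b$
is constant for $x\geq j+2$, and $b''\leq-1/4$ on $[j,j+1]$. Then $1\leq b(\rho)\leq\rho$.
Set
$$
\eta=b(\rho)+\log b(\rho),\qquad\lambda=(1+b(\rho))^2,\qquad
\theta=-b''(\rho)\,i\partial\rho\wedge\db\rho .
$$
The functions $\eta$ and $\lambda$ are bounded, and $\eta+\lambda\leq6\rho^2$. Since $\rho$
is pluriharmonic outside $Y_a$, we have
$$
-i\partial\db\eta-\lambda^{-1}i\partial\eta\wedge\db\eta
=\left(1+\frac1{b(\rho)}\right)\theta\geq\theta .
$$
Put $\epsilon_k=\sqrt{e_k}+1/k$ and pick $\nu\geq k$ with $\sup\eta\leq\nu\epsilon_k$. Then
\eqref{l_twisted} applies on $M_\nu$, with $\psi=\varphi_\nu+\log|t|^2$ and
$\epsilon=\epsilon_k$.

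Let $\chi=\chi_0(\rho-j)$, where $0\leq\chi_0\leq1$ is a fixed smooth function which is $0$
on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let
$$
g=\db(\chi\hat U)=\chi_0'(\rho-j)\,\db\rho\wedge\hat U+\chi\,\db\hat U .
$$
We measure the first term with $\theta$ and the second with $\epsilon_k\omega$. As
$\varphi_\nu\geq\varphi$, it follows from \eqref{e_shell} that
$J\leq CI+2e_k/\epsilon_k$. By \eqref{c_error} this is at most $CI$ for large $k$, after
increasing $C$. Thus $g=\db v_k+h_k$ on $M_\nu$, where
$$
\int_{Y'}\frac{|v_k|^2e^{-\varphi_\nu}}{|t|^2(\eta+\lambda)}\leq CI
\qquad\text{and}\qquad
\int_{Y'}\frac{|h_k|_\omega^2e^{-\varphi_\nu}}{|t|^2}\leq CI\epsilon_k .
$$
In particular $v_k/t$ is locally square integrable on $Y'$, and $h_k/t\to0$ in
$L^2_{\rm loc}(Y')$.

Put $F_k=\chi\hat U-v_k$. An equation $\db F=h$ between locally square integrable forms
extends across an analytic subset \cite[Lemme 6.9]{Demailly82}, and so $\db F_k=h_k$ on
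$Y'$. As $|t|^2(\eta+\lambda)\leq6\rho^2e^{-\rho}$ is universally bounded, \eqref{e_shell}
gives
$$
\int_{Y'}|F_k|^2e^{-\varphi_\nu}\leq CI .
$$
Let $U$ be a weak limit in $L^2_{\rm loc}$ of a subsequence of the $F_k$. Then $U$ is
holomorphic. It satisfies the last inequality for each fixed $\nu$, and hence
$\int_{Y'}|U|^2e^{-\varphi}\leq CI$.

We check that $U|_S=u$. Let $B$ be a small ball around a point of $S$, relatively compact
in $B_\alpha\cap Y'$. The form
$$
w_k=\frac{F_k-U_\alpha}t=
\frac{\chi-1}t\,U_\alpha+\chi\sum_{\alpha'}\zeta_{\alpha'}c_{\alpha'\alpha}-\frac{v_k}t
$$
is square integrable on $B$. It satisfies $\db w_k=h_k/t$ outside $Y_a$, and therefore on
the whole of $B$. H\"ormander's theorem, applied to each component, gives $w'_k$ with
$\db w_k'=h_k/t$ and $w'_k\to0$ in $L^2(B)$. Then
$$
F_k-tw'_k=U_\alpha+t(w_k-w'_k)
$$
is holomorphic and restricts to $u$ on $S\cap B$. Along our subsequence it converges weakly
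to $U$, so its components converge pointwise. Thus $U|_S=u$.

As $C$ does not depend on $r$, we finish by taking a weak limit as $r\to1$.
\end{proof}

\section{Lifting pluricanonical forms}

We keep the notation of \S\ref{s_adjoint}. We say that $u\in H_m(T,V)$ \emph{lifts} if
there is a section $U\in H^0(Y,mK_Y\otimes V)$ with $U|_S=u$. The aim of this section is to
prove:

\begin{theorem}\label{t_lift}
Suppose that $f$ is the restriction of a projective morphism from a manifold to a larger
disc. If $V$ is a flat Hilbert bundle on $Y$, then every $u\in H_m(T,V)$ lifts.
\end{theorem}

\begin{lemma}\label{l_weight}
Let $u\in H_m(T,V)$. If there is a psh weight $\Phi$ on $K_Y$ such that
$|u|^2\leq e^{m\Phi}$ on $S$, then $u$ lifts.
\end{lemma}
\begin{proof}
On $S$ we have $|u|^2\leq e^{(m-1)\Phi}|u|^{2/m}$, and $|u|^{2/m}$ is bounded by a smooth
volume form on $T$. Apply \eqref{t_adjoint} with $L=(m-1)K_Y$ and $\varphi=(m-1)\Phi$.
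\end{proof}

\begin{proof}[Proof of \eqref{t_lift}]
We may assume that $u\neq0$. We construct $\Phi$ by the induction of Siu and P\u aun
\cite{Siu02,Paun07}, with tensor powers of $u$ in place of ordinary powers.

Pick a relatively ample line bundle $A$ on a neighbourhood of the closure of $Y$, so
positive that it has a finite tuple of sections $W_0$ without common zeros, and that
$pK_T+A|_T$ is globally generated for $0<p<m$. Let $s_0=W_0|_T$. For $0<p<m$, let $s_p$ be
a finite tuple of sections generating $pK_T+A|_T$. If $k=lm+p$ with $0\leq p<m$, put
$$
w_k=u^{\otimes l}\otimes s_p .
$$
This is a section of $(kK_T+A)\otimes V_k$, where $V_k$ is a finite direct sum of copies of
the Hilbert tensor power $V^{\otimes l}$. We have $|w_{k+1}|^2=|w_k|^2\,\Omega_p$, where
$$
\Omega_p=\frac{|s_{p+1}|^2}{|s_p|^2}\quad\text{if }p<m-1,
\qquad\text{and}\qquad
\Omega_{m-1}=\frac{|u|^2|s_0|^2}{|s_{m-1}|^2}.
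$$
These $m$ measures are bounded by a single smooth volume form $\Omega$ on $T$.

Suppose that $W_k\in H^0(Y,(kK_Y+A)\otimes V_k)$ restricts to $w_k$ on $S$. Apply
\eqref{t_adjoint} to $w_{k+1}$, with $L=kK_Y+A$ and $\varphi=\log|W_k|^2$. We obtain an
extension $W_{k+1}$ of $w_{k+1}$ such that
$$
\int_Y\frac{|W_{k+1}|^2}{|W_k|^2}\leq C_1:=C\int_T\Omega .
$$
This defines $W_k$ for every $k$. Note that $C_1$ does not depend on $k$, since the
constant in \eqref{t_adjoint} depends on neither $L$ nor $V$.

Fix a volume form $dV$ and a metric on $A$, both smooth up to the boundary of $Y$, and let
$\|W_k\|$ be the resulting pointwise norm. Write $\|W_k\|^2/\|W_0\|^2$ as a product of $k$
successive ratios. By H\"older's inequality,
$$
\int_Y\|W_k\|^{2/k}dV\leq C_1\sup_Y\|W_0\|^{2/k}.
$$
In local frames the functions $|W_k|^{2/k}$ are psh, so the mean value inequality shows
that they are locally uniformly bounded. Let $\Phi$ be the upper semicontinuous
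regularisation of
$$
\limsup_{l\to\infty}\frac1{lm}\log|W_{lm}|^2 .
$$
On $S$ we have $|W_{lm}|^2=|u|^{2l}|s_0|^2$, so that $|u|^2\leq e^{m\Phi}$. In particular
$\Phi$ is not identically $-\infty$. The contribution of $A$ to the transition functions
disappears in the limit, so $\Phi$ is a psh weight on $K_Y$. Now apply \eqref{l_weight}.
\end{proof}

\section{Reduction to Hodge numbers}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. Its canonical ring is
finitely generated, by \cite{BCHM10,HM10} if $X$ is projective and by \cite{Fujino15} in
general. We deduce from this:

\begin{theorem}\label{t_hodge}
Fix $m\geq1$. If $\kappa(X)=-\infty$, then $H_m^{(2)}(\tilde X)=0$ for every Galois
covering $\tilde X\to X$.

If $\kappa(X)\geq0$, then there are a compact K\"ahler manifold $Z$, possibly disconnected,
a generically finite morphism $Z\to X$, an action of a finite cyclic group $G$ on $Z$ over
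$X$, and a character $\xi$ of $G$, with the following property. For every Galois covering
$\tilde X\to X$, finite or infinite, there is an isomorphism of unitary representations
$$
H^{(2)}_m(\tilde X)\simeq H_1^{(2)}(\tilde Z)^\xi,
\qquad\text{where}\qquad\tilde Z=Z\times_X\tilde X .
$$
\end{theorem}

Pick $q>m$ such that $\bigoplus_{l\geq0}H^0(X,lqK_X)$ is generated by $H^0(X,qK_X)$. Let
$\tau_1,\dots,\tau_N$ be a basis of the latter space; we allow $N=0$.

\begin{lemma}\label{l_poincare}
Let $V$ be the flat Hilbert bundle of a Galois covering of $X$ and let $u\in H_m(X,V)$.
Then there is a constant $C$ such that
$$
|u|^{2/m}\leq C\Big(\sum_j|\tau_j|^2\Big)^{1/q}.
$$
\end{lemma}
\begin{proof}
Locally $u$ has components $u_\gamma$, $\gamma\in\Gamma$, which are only permuted when the
frame of $V$ is changed. As $\sum|u_\gamma|^2$ is locally bounded and $q\geq2$, the
Poincar\'e series
$$
p_l=\sum_\gamma u_\gamma^{lq}
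$$
is a holomorphic section of $lmqK_X$ for every $l\geq1$.

If $(c_\gamma)$ is a non-zero summable sequence, then $\sum_\gamma c_\gamma^l\neq0$ for
some $l\geq1$. Indeed, these numbers are the Taylor coefficients at the origin of the
meromorphic function $\sum c_\gamma z/(1-c_\gamma z)$, which has a pole at $1/c_\gamma$
whenever $c_\gamma\neq0$. If $N=0$, then every $p_l$ is zero, and we conclude that $u=0$.

Suppose that $N>0$. Both sides of the inequality are volume forms, so we may check it on a
modification of $X$. We may therefore assume that $|qK_X|=|M|+F$, where $|M|$ is free and
$F$ is the fixed divisor. By the choice of $q$, the section $p_l$ vanishes along $lmF$.

Let $E$ be a component of $F$, with local equation $z$ near a general point. If $u\neq0$,
write $u=z^eu'$, where $u'$ is holomorphic and does not vanish identically on $E$. This is
possible by \eqref{l_max}. Pick $x\in E$ with $u'(x)\neq0$ and put
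$c_\gamma=u'_\gamma(x)^q$. By the remark above, there is an $l$ such that $p_l$ vanishes to
order exactly $lqe$ along $E$. Hence $qe\geq m\operatorname{mult}_EF$.

It follows from \eqref{l_max} that $u$ is divisible by a local equation of
$\lceil mF/q\rceil$. As $|M|$ is free, this gives the inequality.
\end{proof}

\begin{proof}[Proof of \eqref{t_hodge}]
The first statement is the case $N=0$ of \eqref{l_poincare}. For the second, by
\eqref{l_hartogs} we may again assume that $|qK_X|=|M|+F$, with $|M|$ free. Let $\tau$ be a
general section of $qK_X$. Its divisor is $F+H$, where $H$ is smooth, possibly empty.

Consider the hypersurface $\{\sigma^q=\tau\}$ in the total space of $K_X$, where $\sigma$
is the tautological section. The group $G$ of $q$th roots of unity acts on it, and it is an
unramified $G$-covering of $X^\circ=X\setminus\{\tau=0\}$. Let $Z$ be an equivariant
resolution, projective over $X$, which does not change the part over $X^\circ$. Then $Z$ is
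K\"ahler. Let $\xi$ be the character such that an $n$-form $\alpha$ lies in the
$\xi$-eigenspace exactly when $\sigma^{m-1}\alpha$ is invariant.

The rule $u=\sigma^{m-1}\alpha$ is a $\Gamma$-equivariant bijection between holomorphic
$n$-forms $\alpha$ in the $\xi$-eigenspace over $X^\circ$ and holomorphic $m$-canonical
forms $u$ on the part of $\tilde X$ over $X^\circ$. It satisfies
$$
\int_{\tilde Z}|\alpha|^2=q\int_{\tilde X}\frac{|u|^2}{|\tau|^{2(m-1)/q}} .
$$
If $\alpha$ is square integrable, then so is $u$, since $\tau$ is bounded. Hence $u$
extends holomorphically to $\tilde X$. We get a bounded injection
$H^{(2)}_1(\tilde Z)^\xi\to H_m^{(2)}(\tilde X)$.

Conversely, let $u\in H^{(2)}_m(\tilde X)=H_m(X,V)$ and compute the right hand side as an
integral over $X$. By \eqref{l_poincare}, its density is locally at most a constant times
$|h|^{-2(m-1)/q}$, where $h$ is an equation of $H$. This is integrable, as $q>m$. So
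$\alpha$ is square integrable, and it extends holomorphically to $\tilde Z$. Thus our
injection is a bijection.
\end{proof}

\section{Proof of \texorpdfstring{\eqref{t_approx}}{(1.2)}}

Let $\Gamma_i$ be as in \eqref{t_approx} and put $d_i=[\Gamma:\Gamma_i]$. We first recall
Kazhdan's inequality, cf.\ \cite{Kazhdan83}, in an equivariant form.

\begin{lemma}\label{l_kazhdan}
Let $D$ be an elliptic operator on a hermitian bundle $E$ over a compact Riemannian
manifold $Z$. Let $\tilde Z\to Z$ be a Galois covering with group $\Gamma$. Let $H_i$ be
the kernel of $D$ on $Z_i=\tilde Z/\Gamma_i$ and let $H$ be its $L^2$ kernel on $\tilde Z$.
Then
$$
\limsup\frac{\dim H_i}{d_i}\leq\dim_\Gamma H .
$$
If a finite abelian group acts isometrically on all these data, commuting with $\Gamma$,
then the same holds for each of its eigenspaces.
\end{lemma}
\begin{proof}
Let $x\in\tilde Z$ and let $e$ be a unit vector in the fibre of $E$ at $x$. Let $k_i(e)$ be
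the supremum of $|\langle s(x),e\rangle|^2$ over the unit ball of $H_i$, and define $k(e)$
in the same way using $H$. Summing over an orthonormal basis of the fibre gives functions
on $Z$ whose integrals are $\dim H_i/d_i$ and $\dim_\Gamma H$.

Let $s_i$ be in the unit ball of $H_i$. Every compact subset of $\tilde Z$ maps injectively
to $Z_i$ for large $i$. By elliptic estimates, the lifts of the $s_i$ are uniformly
bounded, and every subsequence has a further subsequence converging locally smoothly to an
element of the unit ball of $H$. Thus the $k_i(e)$ are uniformly bounded and
$\limsup k_i(e)\leq k(e)$. Now apply Fatou's lemma. A limit of eigenvectors for a character
is again one, and this gives the last statement.
\end{proof}

\begin{proof}[Proof of \eqref{t_approx}]
We may assume that $X$ is connected. If $\kappa(X)=-\infty$ both sides vanish, by
\eqref{t_hodge}. Otherwise let $Z$, $G$ and $\xi$ be as in \eqref{t_hodge}, and give $Z$ a
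$G$-invariant K\"ahler metric.

L\"uck's theorem \cite{Luck94} states that $b_n(Z_i)/d_i$ converges to the $L^2$ Betti
number $b_n^{(2)}(\tilde Z)$. By \cite{Dodziuk77} this is the von Neumann dimension of the
space of square integrable harmonic $n$-forms on $\tilde Z$. Both on $Z_i$ and on
$\tilde Z$, decompose the harmonic $n$-forms by type, and then into eigenspaces for $G$.
Each of the finitely many summands satisfies the inequality \eqref{l_kazhdan}, and the sum
of the normalised dimensions converges to the sum of the von Neumann dimensions. Therefore
we have convergence for each summand. In particular
$$
\lim\frac{\dim H^0(Z_i,K_{Z_i})^\xi}{d_i}=\dim_\Gamma H_1^{(2)}(\tilde Z)^\xi .
$$
It remains to apply \eqref{t_hodge} to $\tilde X$ and to each $\tilde X/\Gamma_i$.
\end{proof}

For residually finite groups, this removes the hypothesis on the total space from the
numerical part of \eqref{t_main}:

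\begin{corollary}
Let $X\to\Delta$ be a proper submersion whose fibres are connected K\"ahler manifolds. If
$\tilde X\to X$ is a Galois covering with residually finite group, then
$P^{(2)}_m(\tilde X_t)$ does not depend on $t$.
\end{corollary}
\begin{proof}
By \cite[Corollary 1.2]{HL1}, the ordinary plurigenera are constant in every smooth proper
family with K\"ahler fibres. Apply this to the components of each $\tilde X/\Gamma_i$ and
use \eqref{t_approx}.
\end{proof}

\section{Proofs of \texorpdfstring{\eqref{t_projective} and \eqref{t_main}}{(1.3) and (1.1)}}

\begin{proof}[Proof of \eqref{t_projective}]
We are free to shrink and rescale the disc. By semistable reduction \cite{KKMS73}, there is
a base change $t=s^d$ such that the normalisation $X'$ of the new total space has a
projective resolution $Y\to X'$ with the following property: the induced map
$f\colon Y\to\Delta$ is smooth outside the origin, and $Y_0$ is reduced with simple normal
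crossings. We may assume that $f$ extends to a larger disc, and that $Y_a$ is a resolution
of $X_{a^d}$ for $a\neq0$. So \eqref{t_lift} applies to every fibre. Let $\Ss$ and $Q_a$ be
as in \eqref{l_quotient}, with $r=1/2$.

Let $0<|a|<1/2$. The restriction map $\Ss\to H_m(Y_a,V)$ is bounded and $\A$-linear. It is
surjective by \eqref{t_lift}, and its kernel is $(f-a)\Ss$ by (1) of \eqref{l_quotient}.
Using (2) of \eqref{l_quotient}, we get
$$
Q_0\simeq Q_a\simeq H_m(X_{a^d},V).
$$

Let $T$ be the disjoint union of the components of $Y_0$. As $Y_0$ is reduced, restriction
gives a bounded injection
$$
Q_0\longrightarrow H^0(T,mK_Y|_T\otimes V).
$$
By \eqref{t_lift} its image contains $H_m(T,V)$. The inverse map $H_m(T,V)\to Q_0$ has
closed graph, so it is bounded, and $H_m(T,V)\preceq Q_0$. Since $X'$ is normal and finite
over $X$, each $D_i$ is the image of a component $T_i$ of $T$ under a generically finite
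map, and the $T_i$ are distinct. Pulling back forms gives
$H_m(D_i,V)\preceq H_m(T_i,V)$. This proves (1).

Now suppose that $X_0$ has canonical singularities. The total space of a flat family over a
disc has canonical singularities near any fibre which does, see \cite{Kawamata99} and
\cite[Chapter VI]{Nakayama04}. So we may assume that $X'$ is the fibre product itself, that
its central fibre is $X_0$, and that it has canonical singularities. Let $T_0\subset T$ be
the strict transform of $X_0$.

An element $U\in\Ss$ defines a form on the smooth locus of $X'$, which contains the smooth
locus of $X_0$. By \eqref{l_hartogs} for $X_0$, the restriction of $U$ lies in
$H_m(T_0,V)$. The resulting map $\Ss\to H_m(T_0,V)$ has closed graph, so it is bounded, and
it is surjective by \eqref{t_lift}. If $U$ is in its kernel, then $U/f$ is holomorphic on
the smooth locus of $X'$. By \eqref{l_hartogs} for $X'$, it is then holomorphic on
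$f^{-1}(\Delta_{1/2})$. Hence the kernel is $f\Ss$, and
$H_m(X_0,V)=H_m(T_0,V)\simeq Q_0$. This proves (2).
\end{proof}

\begin{proof}[Proof of \eqref{t_main}]
Let $V$ be the flat Hilbert bundle of the covering. In case (1), the total space is normal,
and (2) of \eqref{t_projective} shows that the class of $H_m(X_t,V)$ is locally constant.
Hence it is constant.

In case (2), we use \cite[Theorem 1.2]{LPWZ}: if $X\to\Delta$ is a proper submersion and
$X$ is K\"ahler, then every ordinary pluricanonical form on any fibre extends to $X$. Let
$a\in\Delta$ and let $u\in H_m(X_a,V)$ be non-zero. By \eqref{l_poincare}, there are
sections $\tau_j$ of $qK_{X_a}$ and a constant $C$ such that
$|u|^{2/m}\leq C(\sum|\tau_j|^2)^{1/q}$. Extend them to sections $\hat\tau_j$ of $qK_X$.
Then
$$
\Phi=\frac1q\log\sum_j|\hat\tau_j|^2+\log C
$$
is a psh weight on $K_X$ with $|u|^2\leq e^{m\Phi}$ on $X_a$. So $u$ lifts to $X$, by
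\eqref{l_weight}.

Now apply \eqref{l_quotient} to $\pi$, with any $r<1$. We have just shown that the
restriction map $\Ss\to H_m(X_a,V)$ is surjective for every $a\in\Delta_r$, and its kernel
is $(\pi-a)\Ss$. Thus $H^{(2)}_m(\tilde X_a)\simeq Q_a$, which does not depend on $a$.
\end{proof}

\end{document}
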